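\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Arbitrarily weak multiplexing in neural networks: Chimera and solitary states from layers that synchronize in isolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study two nonlocally coupled rings of identical FitzHugh-Nagumo neurons joined into a multiplex network. We prove that, close to the onset of oscillations, multiplexing creates permanent chimera states and stable solitary states, although each isolated layer synchronizes from all but an arbitrarily small fraction of initial conditions. The inter-layer coupling and the mismatch between the layers can both be arbitrarily small relative to the intra-layer coupling. The patterns can be placed on any set of nodes that is smaller than a third of the ring and no larger than the number of neighbors on one side. The chimeras have many distinct frequencies and an explicit mean phase velocity profile. The solitary states are stable above an explicit threshold, and exponentially many of them coexist. The coupling strength of one layer alone selects between the two kinds of pattern.
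\end{abstract}

\maketitle

\begin{quotation}
Simulations show that weak links between two layers of model neurons can change the patterns in both. They do not tell whether such a pattern lasts forever, how weak the links may be, or whether one layer must be able to sustain the pattern alone. Here we answer these questions analytically for a FitzHugh-Nagumo (FHN) network in which each layer, left to itself, relaxes to synchrony. A slight difference between the layers detunes every neuron from its replica by an amount that depends on the group it oscillates with. The inter-layer link turns this detuning into a loss of amplitude, and the loss of amplitude shifts the frequency. A moderate detuning gives a chimera, and a larger one gives a solitary state.
\end{quotation}

\section{Introduction}

Networks of identical oscillators can synchronize partially. In a chimera state, a coherent and an incoherent domain coexist \cite{KUR02,ABR04}. In a solitary state, scattered nodes separate from a synchronized cluster \cite{MAI14}. Both have been found numerically in single FHN networks \cite{OME13,RYB19,SCH22}. In a finite ring an observed chimera may be a long transient \cite{WOL11}. Rigorous work therefore uses weak chimeras, that is, invariant sets on which some oscillators share a mean frequency and others do not \cite{ASH15,BIC16}.

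Mikhaylenko, Ramlow, Jalan and Zakharova \cite{MIK19} showed by simulation that weak coupling between two FHN rings induces and suppresses chimeras, and that a small coupling strength mismatch leads to solitary states. Later studies examined the onset of these solitary states \cite{SCH21}, their interplay with chimeras \cite{RYB21}, and inter-layer delay \cite{WU26}. In Ref.~\onlinecite{SCH21} the solitary state is passed on from a layer that already supports it. For adaptive networks of phase oscillators, multiplexing is known to create phase clusters that are absent from a single layer \cite{BER20}. We know of no proof that it induces either chimera or solitary states in FHN rings.

Several questions thus remain. Can multiplexing create these patterns when both layers synchronize in isolation? Can it do so for an arbitrarily small ratio of inter-layer to intra-layer coupling? Are the patterns attractors, and can their positions and frequencies be prescribed?

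We prove that the answer is yes in each case, for the equations of Ref.~\onlinecite{MIK19} and for a class of rings that includes the one simulated there. Our parameter region is different, however. We take the excitability threshold $a$ close to $1$ and the coupling angle $\phi$ close to $-\pi/2$, whereas the simulations use $a=0.5$ and $\phi=\pi/2-0.1$.

The proof draws on several known ideas. Amplitude death of two detuned oscillators, including its threshold, is due to Aronson, Ermentrout and Kopell \cite{ARO90}. Partial amplitude death \cite{POE15} and amplitude-mediated chimeras \cite{SET13} are known in Stuart-Landau networks. Clusters whose frequencies depend on their sizes occur in adaptive networks \cite{BER19}. For the isolated layers we use the Lyapunov function of the Ginzburg-Landau equation with equal linear and nonlinear dispersion \cite{ARA02}, together with a theorem of Rakoto Endor and Waldspurger \cite{RAK24}. What is new is the mechanism by which the two layers generate the detuning themselves, and the proof that it produces attractors.

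\section{Model}

Each layer is a ring of $N\ge 2R+1$ nodes. Put $W_{jj'}=1/(2R)$ if the ring distance between $j$ and $j'$ lies between $1$ and $R$, and $W_{jj'}=0$ otherwise. With $L=\mathrm{Id}-W$, the network of Ref.~\onlinecite{MIK19} with equal coupling ranges is
\begin{equation}\label{fhn}
\begin{aligned}
\varepsilon\,\frac{du_l}{dt}&=u_l-\frac{u_l^3}{3}-v_l-\sigma_lL(u_l\cos\phi+v_l\sin\phi)+\sigma_{12}(u_{3-l}-u_l),\\
\frac{dv_l}{dt}&=u_l+a-\sigma_lL(-u_l\sin\phi+v_l\cos\phi).
\end{aligned}
\end{equation}
Here $l=1,2$ labels the layer, $u_l,v_l\in\mathbb R^N$, and nonlinear operations act node by node.

Let $0=\ell_1<\ell_2\le\dots\le\ell_N$ be the eigenvalues of $L$. We assume
\begin{equation}\label{cond}
\ell_N<2\ell_2 .
\end{equation}
The nonzero eigenvalues are
\[
1-\frac1{2R}\left[\frac{\sin((2R+1)\pi n/N)}{\sin(\pi n/N)}-1\right],\qquad 1\le n\le N/2 .
\]
For $N=300$ and $R=105$, as in Ref.~\onlinecite{MIK19}, they equal $0.640$ for $n=1$ and $1.222$ for $n=2$, to three decimals. The others lie in $[0.85,1.16]$, because the quotient of sines is at most $1/\sin(\pi/100)$ in modulus. Hence (\ref{cond}) holds. It also holds for all large $N$ if $0.35\le R/N<1/2$; see Ref.~\onlinecite{MCR25} for this condition on rings.

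We write
\[
\mu=1-a^2>0\quad(a>0),\qquad c=\frac{4}{3\sqrt\varepsilon},\qquad \delta=\frac1c,
\]
and parametrize the couplings by positive numbers $g,k_1,k_2$:
\begin{equation}\label{scal}
\phi=-\arctan\frac{2(1+\varepsilon)}{3\varepsilon},\qquad
\sigma_l=\frac{\mu k_l}{2\sqrt\varepsilon\,|\sin\phi|},\qquad
\sigma_{12}=\mu g .
\end{equation}
The mismatch is $\Delta=k_1-k_2>0$. A node is described by its complex amplitude
\[
A_{lj}=\frac{1}{2\sqrt\mu}\left[u_{lj}+a+\frac{i}{\sqrt\varepsilon}\Big(v_{lj}+a-\frac{a^3}{3}\Big)\right].
\]
Its phase is $\arg A_{lj}$. By its mean phase velocity we mean any limit point of $t^{-1}\arg A_{lj}(t)$ as $t\to\infty$. From now on a prime on a dynamical variable denotes $d/d\tau$, where $\tau=\mu t/(2\varepsilon)$.

\begin{lemma}\label{hopf}
Fix $\varepsilon,k_1,k_2$ and $g\ge0$. On any bounded set, a change of coordinates $A\mapsto A+O(\sqrt\mu)$ brings Eq.~(\ref{fhn}) to the form
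\begin{equation}\label{amp}
A_l'=i\Omega A_l+(1+ic)\big[(1-|A_l|^2)A_l-\delta k_lLA_l\big]+g(A_{3-l}-A_l)+O(\sqrt\mu),
\end{equation}
where $\Omega=2\sqrt\varepsilon/\mu-c$. Both error terms are estimated in $C^1$.
\end{lemma}

\begin{proof}
Put $z=x+iw=2\sqrt\mu A$ and $s=t/\sqrt\varepsilon$. Then
\begin{align*}
\frac{dz_l}{ds}={}&iz_l+\varepsilon^{-1/2}\big[\mu x_l+ax_l^2-x_l^3/3+\sigma_{12}(x_{3-l}-x_l)\big]\\
&-\sigma_lL\big[(\varepsilon^{-1/2}x_l+i\varepsilon^{1/2}w_l)\cos\phi-iz_l\sin\phi\big].
\end{align*}
In terms of $A$, the quadratic term is $O(\sqrt\mu)$ and all other perturbations of the rotation are $O(\mu)$. The normal form keeps the complex-linear part of the linear terms and a term $c_1|z|^2z$, with a remainder $O(\mu^{3/2})$. For a nonlinearity $\sum g_{mn}z^m\bar z^n/(m!\,n!)$ and unit frequency \cite{KUZ04},
\[
c_1=\tfrac i2\big(g_{20}g_{11}-2|g_{11}|^2-\tfrac13|g_{02}|^2\big)+\tfrac12g_{21}.
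\]
At $a=1$ we have $g_{20}=g_{11}=g_{02}=1/(2\sqrt\varepsilon)$ and $g_{21}=-1/(4\sqrt\varepsilon)$. Hence $c_1=-(1+ic)/(8\sqrt\varepsilon)$. In the time $\tau=\mu s/(2\sqrt\varepsilon)$, the growth rate is $1$ and the inter-layer coefficient is $\sigma_{12}/\mu=g$. The coefficient of $-LA_l$ is
\[
\frac{\sigma_l}{\mu}\big[(1+\varepsilon)\cos\phi-2i\sqrt\varepsilon\sin\phi\big]=\delta k_l(1+ic),
\]
by (\ref{scal}).
\end{proof}

We call Eq.~(\ref{amp}) without $i\Omega A_l$ and without the remainder the \emph{amplitude equation}. It commutes with a common rotation of all nodes.

\begin{lemma}\label{pers}
Let a circle $\{e^{i\Theta}A_*\}$ be invariant under the amplitude equation and exponentially stable in the linear approximation. Then it has a neighborhood, independent of $\mu$, in which all solutions of Eq.~(\ref{fhn}) converge to one asymptotically stable periodic orbit when $\mu$ is small. This orbit tends to the circle as $\mu\to0$.
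\end{lemma}

\begin{proof}
In rotation-invariant transverse coordinates $x$ we have $x'=F(x)+O(\sqrt\mu)$ and $\Theta'=\Omega+O(1)$. Thus $\Omega\,dx/d\Theta=F(x)+O(\sqrt\mu)$ in $C^1$. Choose a Euclidean norm in which $DF$ is negative definite near $x=0$. For any sufficiently small ball, and for $\mu$ small, the return map over one turn of $\Theta$ is a contraction of the ball into itself.
\end{proof}

\section{Results}

For a set $C$ of nodes and $j\in C$, let $f_j$ be the fraction of the neighbors of $j$ that lie outside $C$. Let $\lambda(C)$ be the mean of $f_j$ over $C$.

We call a nonempty set $S$ \emph{admissible} if $|S|\le R$ and $|S|<N/3$, and write $C_0$ for its complement. A partition of $S$ into groups $C_1,\dots,C_M$ is \emph{admissible} if each group is connected in the ring network and the numbers $\lambda(C_m)$ are distinct. For instance, any partition of an admissible arc into groups of different sizes is admissible, since then $\lambda(C_m)=1-(|C_m|-1)/(2R)$.

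Fix $g>2+\sqrt2$ and define
\[
\Delta_c=2\sqrt{2g-1},\qquad h(d)=(2g\cos d-g+1)\tan d .
\]
Let $d_*=\arccos(1-1/g)$. On $[-d_*,d_*]$ we have $h'(d)=2g\cos d-(g-1)/\cos^2d>0$, because $2(g-1)^2>g^2$. Moreover, $2h(d_*)=\Delta_c$. The relations
\begin{equation}\label{rho}
2h(d)=y,\qquad \rho=1-g+g\cos d
\end{equation}
therefore define an even analytic function $\rho(y)$ on a neighborhood of $[-\Delta_c,\Delta_c]$. It decreases strictly from $\rho(0)=1$ to $\rho(\Delta_c)=0$.

\begin{theorem}
Assume (\ref{cond}). Fix $\eta\in(0,1)$ and a ball $\mathcal B\subset\mathbb C^N$ of initial amplitudes. Let $k_1$ be sufficiently large, and let $\Delta_0$ be any number in $(0,\Delta_c)$ outside a certain finite set. For all sufficiently small $\varepsilon$, and all $\mu<\mu_0(\varepsilon)$, Eq.~(\ref{fhn}) with the couplings (\ref{scal}) has the following properties.

(i) \emph{Isolated layers.} A single layer with any of the coupling strengths used in (ii) and (iii) converges to in-phase oscillation from all initial conditions in $\mathcal B$, except for a set of relative volume less than $\eta$.

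(ii) \emph{Chimera states.} Let $k_2=k_1-\Delta_0$. For every admissible partition of every admissible set there is a nonempty open set that no trajectory leaves. In it, the phases within each group $C_m$, $0\le m\le M$, of each layer agree up to $O(\sqrt\varepsilon)$. The nodes of $C_m$ in both layers are frequency locked, with mean phase velocity
\begin{equation}\label{freq}
\omega_m=\frac1{\sqrt\varepsilon}\left[1-\frac{2\mu}{3\varepsilon}\Big(\rho\big(\Delta_0\lambda(C_m)\big)+O(\sqrt\varepsilon)\Big)\right].
\end{equation}
These $M+1$ velocities are distinct, and $\omega_0$ is the smallest.

(iii) \emph{Solitary states.} Let $k_2=k_1-2\Delta_c$. For every admissible set $S$ there is an asymptotically stable periodic orbit whose solitary nodes, in both layers, are exactly those in $S$. In each layer the nodes of $C_0$ are in phase up to $O(\sqrt\varepsilon)$. The nodes of $S$ have the same frequency, an amplitude smaller by a factor of order $\sqrt\varepsilon$, and a phase shift $\pi+O(\sqrt\varepsilon)$.

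In (ii) and (iii), $\sigma_{12}<\eta\min(\sigma_1,\sigma_2)$ and $0<\sigma_1-\sigma_2<\eta\sigma_1$.
\end{theorem}

The last assertion follows at once from
\[
\sigma_{12}/\sigma_l=2\sqrt\varepsilon\,|\sin\phi|\,g/k_l,\qquad (\sigma_1-\sigma_2)/\sigma_1=\Delta/k_1 .
\]
Only $\sigma_2$ differs between (ii) and (iii). The number of sets and partitions is finite, so it suffices to treat them one at a time. We first consider the isolated layers, then develop the theory of the mismatched network, and finally apply it to the two patterns.

\subsection{Dynamics of isolated layers}

For $g=0$, the amplitude equation of one layer is
\begin{equation}\label{grad}
A'=-(1+ic)\nabla E,\qquad E=\frac14\sum_j(1-|A_j|^2)^2+\frac\kappa2A^*LA,
\end{equation}
where $\kappa=\delta k_l$ and the gradient refers to the real scalar product on $\mathbb C^N$.

We use Theorem 2.2 of Ref.~\onlinecite{RAK24} in the following special case. Consider a connected graph with weights $w_{jj'}\ge0$ whose largest Laplacian eigenvalue is less than twice the smallest nonzero one. Then every critical point of $-\sum w_{jj'}\cos(\theta_j-\theta_{j'})$ with positive semidefinite Hessian has all phases equal.

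\begin{proposition}\label{iso}
If $\ell_N<2(1-\kappa)\ell_2$, almost every solution of Eq.~(\ref{grad}) converges to the in-phase circle $A_j\equiv e^{i\Theta}$. This circle is exponentially stable.
\end{proposition}

\begin{proof}
Let $A$ be a critical point of $E$ with positive semidefinite Hessian $H$. Then $(1-|A_j|^2)A_j=\kappa(LA)_j$. Evaluating this at a node of largest modulus gives $|A_j|\le1$ for all $j$. The Hessian in a unit direction at node $j$ orthogonal to $A_j$ equals $|A_j|^2-1+\kappa$, so $|A_j|^2\ge1-\kappa$.

At fixed moduli, $E$ is a phase energy with weights $|A_j||A_{j'}|W_{jj'}$. These lie between $(1-\kappa)W_{jj'}$ and $W_{jj'}$. The corresponding ratio of Laplacian eigenvalues is at most $\ell_N/[(1-\kappa)\ell_2]<2$, so all phases are equal. At a node of smallest modulus the equation now gives $|A_j|\ge1$. Thus $A$ lies on the in-phase circle.

At any critical point, the linearized flow $e'=-(1+ic)He$ satisfies
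\[
(e\cdot He)'=-2|He|^2\le-2\gamma\,|e\cdot He|,
\]
where $\gamma$ is the smallest modulus of a nonzero eigenvalue of $H$. If $H$ has a negative eigenvalue, some solution therefore grows exponentially. On the in-phase circle, $H$ is positive semidefinite and its kernel is the tangent to the circle. The same inequality then gives exponential stability.

Finally, $E$ is analytic and coercive, $E'=-|\nabla E|^2$, and $|A'|=\sqrt{1+c^2}\,|\nabla E|$. By the {\L}ojasiewicz inequality, every solution converges to one critical point \cite{ABS05}. A solution that converges to a linearly unstable point eventually enters a local center-stable manifold of positive codimension \cite{SHU87}. Countably many neighborhoods cover the unstable points, so these solutions form a null set.
\end{proof}

For small $\varepsilon$ the hypothesis follows from (\ref{cond}). Choose a compact subset of $\mathcal B$ of relative volume greater than $1-\eta/2$ that lies in the basin of the circle. It enters the neighborhood given by Lemma~\ref{pers} in a bounded time $\tau$. By Lemma~\ref{hopf}, the FHN layer does the same for small $\mu$, and the change of coordinates alters volumes by a factor $1+O(\sqrt\mu)$. The attracting periodic orbit is exactly synchronous, because the invariant subspace of synchronous states meets this neighborhood. This proves (i).

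The exceptional initial conditions cannot hide a frequency splitting like (\ref{freq}). For the isolated FHN layer, $E'\le-|\nabla E|^2+O(\sqrt\mu)$. Along any solution whose amplitudes stay in a fixed compact subset of $(0,\infty)$, the time average of $|\nabla E|$ is thus $O(\mu^{1/4})$. Its mean phase velocities then differ by $O(\mu^{5/4})$, whereas those in (\ref{freq}) differ at order $\mu$.

\subsection{Multiplex network: coupling strength mismatch}

Divide the nodes into groups $C_0,\dots,C_M$, in the same way in both layers, and assign a number $\rho_m\ge0$ to each. A \emph{group rotation} multiplies all amplitudes of $C_m$, in both layers, by $e^{i\Theta_m}$, with independent angles $\Theta_m$. Let $L^b$ be obtained from $L$ by deleting the entries that join different groups. We assume the nonresonance condition
\begin{equation}\label{nonres}
\sum_mn_m\rho_m\neq0\quad\text{for all integer vectors } n\ne0 \text{ with }\sum_mn_m=0,\ \sum_m|n_m|\le8 .
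\end{equation}
In this subsection $g,k_1,k_2$ are fixed and $\delta\to0$.

\begin{lemma}\label{nf}
On a fixed neighborhood of the set where $|A_{lj}|^2=\rho_m$ for $j\in C_m$, a change of coordinates $\mathrm{id}+O(\delta)$ brings the amplitude equation to the form
\begin{equation}\label{NF}
A_l'=(1+ic)\big[(1-|A_l|^2)A_l-\delta k_lL^bA_l\big]+g(A_{3-l}-A_l)+\delta Z_1+\delta^2Z_2+\delta^4Z_3 .
\end{equation}
The change of coordinates commutes with the common rotation. The fields $Z_1,Z_2,Z_3$ are smooth, with bounds uniform in $\delta$. The fields $Z_1$ and $Z_2$ commute with all group rotations, and $Z_1$ conserves $\sum_{j\in C_m}|A_{lj}|^2$ for each $l$ and $m$.
\end{lemma}

\begin{proof}
We use higher-order averaging \cite{SAN07}. In the time $c\tau$, the vector field is $X_0+\delta(X_1+V_1)+\delta^2V_2$, with layer components
\begin{align*}
X_0&=i(1-|A_l|^2)A_l, & X_1&=-ik_lLA_l,\\
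V_1&=(1-|A_l|^2)A_l+g(A_{3-l}-A_l), & V_2&=-k_lLA_l .
\end{align*}
Let $\partial_\alpha$ generate the rotation of the single oscillator $\alpha=(l,j)$, and put $I_\alpha=|A_\alpha|^2$. Then $X_0=\sum_\alpha(1-I_\alpha)\partial_\alpha$. A complexified field $G$ has weight $(n_\alpha)$ if $[\partial_\alpha,G]=in_\alpha G$ for all $\alpha$. All weights that occur here sum to zero, and so
\[
[X_0,G]=\psi G-\mathcal NG,\qquad \psi=-i\sum_\alpha n_\alpha I_\alpha,\qquad \mathcal NG=-\sum_\alpha G(I_\alpha)\,\partial_\alpha .
\]
Since $\mathcal N^2=0$, the equation $[X_0,P]=G$ has the solution $P=\psi^{-1}G+\psi^{-2}\mathcal NG$ wherever $\psi\neq0$. This solution has the same weight as $G$, and it is smooth also where an amplitude vanishes.

Weights add under brackets, so terms of order $\delta^s$ have $\sum|n_\alpha|\le2s$. Such a term commutes with the group rotations exactly when its weight sums to zero over each group. If it does not and $s\le4$, then (\ref{nonres}) keeps $\psi$ away from zero on a fixed neighborhood. Pulling back by the time-$\delta^s$ flow of the corresponding $P$ removes the term. We do this successively for $s=1,\dots,4$. The remainder is $O(\delta^5)$, which becomes $\delta^4Z_3$ in the time $\tau$.

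It remains to identify the second order. Write $X_1=X_1^b+X_1^o$, where $X_1^o$ contains the links between groups. The first generator solves $[X_0,P]=X_1^o$. After this step the coefficient of $\delta^2$ is
\[
V_2+[P,V_1+X_1^b]+\tfrac12[P,X_1^o],
\]
and the next step replaces it by its average over the group rotations. The field $V_1+X_1^b$ commutes with these rotations and $P$ has zero average, so the first bracket averages to zero. The average of $V_2$ is $-k_lL^bA_l$.

The average of the last term is $Z_1$. Both $X_0$ and $X_1^o$ are Hamiltonian, with Hamiltonians that are sums of one function per layer. The same is then true of $P$, of $[P,X_1^o]$ and of $Z_1$. Each of the two functions generating $Z_1$ is invariant under group rotations, which gives the stated conservation laws.
\end{proof}

We call Eq.~(\ref{NF}) without $\delta^4Z_3$ the \emph{truncated system}. We need two types of groups. An \emph{active} group is connected, satisfies $0<\Delta\lambda(C_m)<\Delta_c$, and has $\rho_m=\rho(\Delta\lambda(C_m))$. A \emph{passive} group has $\rho_m=0$. By symmetry, the subspace in which a passive group vanishes is invariant under the truncated system. For the rest of this subsection we work in that subspace.

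On an active group $C$ write $A=\sqrt I\,e^{i\theta}$, and let $\langle\cdot\rangle$ denote the mean over $C$. We use the coordinates
\begin{gather*}
Q=\tfrac12\langle I_1+I_2\rangle,\qquad J=c\langle I_1-I_2\rangle,\qquad d=\langle\theta_2-\theta_1\rangle,\qquad \Theta=\langle\theta_1\rangle,\\
\xi_l=I_l-\langle I_l\rangle,\qquad q_l=\theta_l-\langle\theta_l\rangle,\qquad p_l=\sqrt c\,\xi_l .
\end{gather*}
Let $x$ collect $(Q,J,d,p,q)$ for all active groups. The truncated system gives a closed equation $x'=F(x)$.

Let $L_C$ be the Laplacian of the subgraph on $C$ with weights $W_{jj'}$. We require
\begin{equation}\label{stiff}
k_1k_2\,\nu>g\Delta\quad\text{for every nonzero eigenvalue $\nu$ of $L_C$.}
\end{equation}
For $\Delta\le2\Delta_c$ and $k_1$ large, this holds for all connected groups at once.

\begin{proposition}\label{eq}
Assume (\ref{nonres}), and (\ref{stiff}) for all active groups. For small $\delta$, the field $F$ has a zero $x_*$ with $Q=\rho_m+O(\delta)$, $J=O(1)$ and $\xi,q=O(\delta)$ in each active group. There are a constant $\gamma>0$ independent of $\delta$, and a scalar product equivalent to the standard one uniformly in $\delta$, such that
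\begin{equation}\label{diss}
e\cdot DF(x_*)e\le-2\gamma|e|^2\quad\text{for all }e.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Equations.} Fix an active group and write $\lambda=\lambda(C)$. A tilde marks the replica in the other layer, and sums run over $j'\in C$. Put
\[
D_j=1-\sum W_{jj'}\sqrt{I_{j'}/I_j}\,\cos(\theta_{j'}-\theta_j).
\]
In layer $l$ the truncated system reads
\begin{align}
I_j'={}&2(1-g-I_j)I_j+2g\sqrt{I_j\tilde I_j}\,\cos(\tilde\theta_j-\theta_j)
-2k_l\sum W_{jj'}\sqrt{I_jI_{j'}}\,\sin(\theta_{j'}-\theta_j)\nonumber\\
&-2\delta k_lI_jD_j+\delta Z_1(I_j)+O(\delta^2),\label{I}\\
\theta_j'={}&c(1-I_j)-k_lD_j+g\sqrt{\tilde I_j/I_j}\,\sin(\tilde\theta_j-\theta_j)+O(\delta).\label{th}
\end{align}
The error terms obey the same bounds after differentiation in $(I,\theta)$. In (\ref{I}), the cosine term is the same in both layers. The sine term has zero mean by antisymmetry, and $\langle Z_1(I_j)\rangle=0$ by Lemma~\ref{nf}. Hence
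\begin{equation}\label{J}
J'=2(1-g-2Q)J-2c\langle\xi_1^2-\xi_2^2\rangle-2\langle k_1I_1D_1-k_2I_2D_2\rangle+O(\delta).
\end{equation}
Call a state \emph{uniform} if $\xi=q=0$ and $I_1=I_2$. At such a state $D_j=f_j$.

Substitute $\xi=\delta\hat\xi$ and $q=\delta\hat q$. The expressions for $Q'$, $J'$, $d'$, $q'$ and $c\xi'$ then extend smoothly to $\delta=0$, where they are
\begin{equation}\label{three}
\begin{aligned}
Q'&=2Q(1-g-Q+g\cos d),\\
J'&=-2(2Q+g-1)J-2\Delta\lambda Q,\\
d'&=J+\Delta\lambda-2g\sin d,
\end{aligned}
\end{equation}
and
\begin{equation}\label{dev}
q_l'=-\hat\xi_l-k_l(f-\lambda),\qquad c\xi'=2Q\,\mathsf K\hat q+G,\qquad
\mathsf K=\begin{pmatrix}k_1L_C+b&-b\\ b&k_2L_C-b\end{pmatrix}.
\end{equation}
Here $b=g\sin d$, the term $G$ does not depend on any $\hat q$, and $\mathsf K$ acts on pairs of vectors with zero mean.

\emph{The means.} Write $\rho=\rho_m$, and put
\[
\beta=2\rho+g-1=\rho+g\cos d .
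\]
System (\ref{three}) has the equilibrium $Q=\rho$, $J=-\Delta\lambda\rho/\beta$, with $d\in(0,d_*)$ given by $\Delta\lambda=2\beta\tan d=2h(d)$. This is Eq.~(\ref{rho}).

The Jacobian $T$ at this point has diagonal entries $-2\rho$, $-2\beta$ and $-2g\cos d$. Its other nonzero entries are
\[
\partial_dQ'=-2g\rho\sin d,\qquad \partial_QJ'=-4J-2\Delta\lambda=-4(g-1)\tan d,\qquad \partial_Jd'=1 .
\]
Its eigenvalues $s$ therefore satisfy
\[
(s+2\rho)(s+2\beta)(s+2g\cos d)=8g(g-1)\rho\sin d\tan d .
\]
For $\operatorname{Re}s\ge0$ the left side has modulus at least $8g\rho\beta\cos d$. This exceeds the right side, because $\beta-(g-1)\tan^2d=h'(d)>0$. So $T$ is stable.

\emph{The deviations.} On an eigenvector of $L_C$ with eigenvalue $\nu>0$, the matrix $\mathsf K$ reduces to a $2\times2$ block $\mathsf K_\nu$. Its trace, determinant and discriminant are
\[
(k_1+k_2)\nu,\qquad \nu(k_1k_2\nu-b\Delta),\qquad \Delta\nu(\Delta\nu+4b).
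\]
All three are positive, by (\ref{stiff}) and $0<b<g$. Thus $\mathsf K_\nu$ has two distinct positive eigenvalues.

Taken over all groups, Eqs.~(\ref{three}) and (\ref{dev}) form a block triangular system for $(Q,J,d)$, $\hat\xi$ and $\hat q$, with invertible diagonal blocks. The implicit function theorem gives $x_*$.

\emph{Linearization.} The point $x_*$ is within $O(\delta)$ of a uniform state. At a uniform state, the means of the leading terms of (\ref{I}) and (\ref{th}) have zero derivative with respect to $q$. Their deviations from the mean do not depend on $Q$ or $d$. Together with (\ref{J}), this gives the following bounds at $x_*$:
\[
\frac{\partial(Q,J,d)'}{\partial q}=O(\delta),\qquad
\frac{\partial(Q,J,d)'}{\partial\xi}=O(1),\qquad
\frac{\partial(\xi,q)'}{\partial(Q,J,d)}=O(\delta).
\]
Derivatives of $(Q,J,d,\xi,q)'$ with respect to these variables in other groups are $O(\delta)$.

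In the variables $x$, the matrix $DF(x_*)$ is therefore block diagonal up to $O(\sqrt\delta)$. The blocks are the matrices $T$ and, for each $\nu$, the $4\times4$ system
\begin{equation}\label{four}
\begin{aligned}
p'&=2\sqrt c\,\rho\,\mathsf K_\nu q-\big[2\rho+g\cos d\,(1-\Pi)\big]p,\\
q'&=-\sqrt c\,p-g\cos d\,(1-\Pi)q,
\end{aligned}
\end{equation}
where $\Pi$ exchanges the two layers.

Let $\zeta$ be an eigenvalue of $\mathsf K_\nu$, with right eigenvector $r=(r_1,r_2)^{T}$. The matrix $\operatorname{diag}(1,-1)\mathsf K_\nu$ is symmetric, so the left eigenvector $r^\dagger$, normalized by $r^\dagger r=1$, is proportional to $(r_1,-r_2)$. Hence $r^\dagger\Pi r=0$.

The part of (\ref{four}) of order $\sqrt c$ has four simple eigenvalues $\pm i\sqrt{2c\rho\zeta}$. First-order perturbation theory shifts each of them by
\[
-\tfrac12\,r^\dagger\big[2\rho+2g\cos d\,(1-\Pi)\big]r=-\beta,
\]
with an error $O(\sqrt\delta)$. The eigenvectors converge to a basis as $\delta\to0$.

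We take the eigenvectors as orthonormal in each block (\ref{four}), and use a quadratic Lyapunov function for each $T$. The terms $O(\sqrt\delta)$ are then absorbed, and (\ref{diss}) follows.
\end{proof}

\subsection{Multiplex network: chimera states}

Let $S$ be admissible. Its complement is connected, since at most one gap between successive nodes of $C_0$ contains $R$ nodes of $S$. At most $2R|S|$ links leave $C_0$, and each node of $S$ has at most $R-1$ neighbors in $S$. Hence
\begin{equation}\label{half}
0<\lambda(C_0)\le\frac{|S|}{N-|S|}<\frac12<\lambda(C_m)\le1\qquad(m\ge1).
\end{equation}
For an admissible partition, all $M+1$ numbers $\lambda_m=\lambda(C_m)$ are thus distinct. All groups are active when $0<\Delta<\Delta_c$.

We next verify (\ref{nonres}). By (\ref{rho}), the function $\chi(y)=\cos d(y)$ satisfies
\[
4(2g\chi-g+1)^2(1-\chi^2)=y^2\chi^2 .
\]
A nonconstant polynomial solution would have degree one, whereas $\chi$ is even and nonconstant. So $\rho(y)$ has infinitely many nonzero Taylor coefficients.

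Suppose that $\sum_mn_m\rho(\lambda_m\Delta)$ vanished identically in $\Delta$, for some $n\neq0$. Then $\sum_mn_m\lambda_m^s=0$ for infinitely many $s$. This is impossible, because the largest $\lambda_m$ with $n_m\ne0$ dominates. By analyticity, each such sum has finitely many zeros in $[0,\Delta_c]$. Only finitely many partitions and vectors $n$ occur, and these zeros form the finite set excluded in the Theorem.

Proposition~\ref{eq} now applies. By (\ref{I})--(\ref{J}), the second derivatives of $F$ are $O(c)$. On the ball $|x-x_*|\le\delta^2$, the Jacobian therefore differs from $DF(x_*)$ by $O(\delta)$, and it satisfies (\ref{diss}) with $\gamma$ in place of $2\gamma$. The neglected term $\delta^4Z_3$ contributes $O(\delta^3)$ to $x'$, in $C^1$.

With $\delta$ fixed, choose $\mu$ so small that the remainder in (\ref{amp}) is also of this size. On the boundary of the ball, for all values of the angles $\Theta_m$, the FHN network then satisfies
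\begin{equation}\label{trap}
\tfrac12\big(|x-x_*|^2\big)'\le-\gamma\delta^4+O(\delta^5)<0 .
\end{equation}
The product of the open ball with the torus of the angles is the required invariant open set.

In this set, Eq.~(\ref{th}) gives $\Theta_m'=\Omega+c(1-\rho_m)+O(1)$. The changes of coordinates alter each phase by $O(\delta)$. Phases within a group thus agree up to $O(\delta)$ in each layer, and the phase difference between the layers stays bounded. Multiplying $\Theta_m'$ by $\mu/(2\varepsilon)$ yields (\ref{freq}). The velocities are distinct and $\omega_0$ is the smallest, because $\rho$ is strictly decreasing and (\ref{half}) holds. This proves (ii).

As an example, take $N=300$, $R=105$ and $g=5$, so that $\Delta_c=6$. Divide an arc of 91 nodes into groups of sizes $1,\dots,13$, and label each node by the size of its group. The arrangement
\[
(13,12,\dots,1),\ (13,12,\dots,2),\ \dots,\ (13,12),\ (13)
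\]
gives a chimera in which no two adjacent nodes of the arc share a mean phase velocity, while the other 209 nodes are coherent. Placing the smallest groups in the middle and the larger ones alternately on either side gives a stepped arc-shaped profile. Distributing the groups over several arcs gives multi-headed chimeras. The number of frequencies can grow like $\sqrt N$.

\subsection{Multiplex network: switching to solitary states}

Now let $C_1=S$ be passive. Let $L_S$ be the principal submatrix of $L$ on $S$, and let $\Lambda(S)$ be its smallest eigenvalue. We prove the conclusion of (iii), for large $k_1$, throughout the window
\begin{equation}\label{win}
\Delta\,\lambda(C_0)<\Delta_c<\Delta\,\Lambda(S).
\end{equation}
Gershgorin's theorem gives $\Lambda(S)\ge1-(|S|-1)/(2R)>1/2$. By (\ref{half}), the value $\Delta=2\Delta_c$ lies in this window for every admissible $S$.

The first inequality in (\ref{win}) makes $C_0$ active. Condition (\ref{nonres}) reduces to $\rho_0>0$, so Proposition~\ref{eq} applies.

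We add to $x$ the variables $B_l=e^{-i\Theta_0}A_l|_S$. By the symmetry $B\mapsto-B$, they decouple from the others in the linearization at $B=0$. They obey
\[
B_l'=\big[1-g+i(c-\Theta_0')-ik_lL_S\big]B_l+gB_{3-l}+O(\delta)B .
\]
The term $i(c-\Theta_0')B$ is a common rotation and preserves every Hermitian norm. Without it and the $O(\delta)$ term, each eigenvalue $\Lambda$ of $L_S$ gives the exponents
\begin{equation}\label{aek}
1-g-\tfrac i2(k_1+k_2)\Lambda\pm\sqrt{g^2-\Delta^2\Lambda^2/4}\,.
\end{equation}
Both have negative real part exactly when $\Delta^2\Lambda^2>4(2g-1)$. This is the amplitude death condition of Ref.~\onlinecite{ARO90} for the detuning $\Delta\Lambda$. It holds for all eigenvalues by the second inequality in (\ref{win}). A Hermitian Lyapunov function for this block extends (\ref{diss}) to the enlarged vector $x$.

The second derivatives of the enlarged field are again $O(c)$, so the argument leading to (\ref{trap}) applies. The only angle is now the common phase $\Theta_0$. The amplitude equation, including $\delta^4Z_3$, therefore gives an autonomous equation for $x$. Its flow maps the ball into itself and contracts it, so it has an exponentially stable equilibrium there. Lemma~\ref{pers} turns this equilibrium into an asymptotically stable periodic orbit of Eq.~(\ref{fhn}).

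To find the motion of the solitary nodes, we undo the change of coordinates in Lemma~\ref{nf}, which is $\mathrm{id}+\delta P+O(\delta^2)$. Where $A|_S=0$, the equation $[X_0,P]=X_1^o$ gives
\[
P_{lj}=-k_l\sum_{j'\in C_0}W_{jj'}\frac{A_{lj'}}{|A_{lj'}|^2}\qquad(j\in S).
\]
Since $B=O(\delta^2)$ on the orbit, the original amplitudes are
\[
A_{lj}=\sqrt{\rho_0}\,e^{i\langle\theta_l\rangle}+O(\delta)\quad(j\in C_0),\qquad
A_{lj}=-\frac{\delta k_lf_j}{\sqrt{\rho_0}}\,e^{i\langle\theta_l\rangle}+O(\delta^2)\quad(j\in S).
\]
Here the mean is taken over $C_0$, and $f_j>1/2$ is the fraction of the neighbors of $j$ in $C_0$. Each solitary node thus makes one small rotation per period, in anti-phase to the coherent cluster of its layer. This proves (iii) and completes the proof of the Theorem.

In the original parameters, the second inequality in (\ref{win}) is
\begin{equation}\label{thr}
\varepsilon\sin^2\!\phi\;(\sigma_1-\sigma_2)^2\,\Lambda(S)^2>(1-a^2)\big[2\sigma_{12}-(1-a^2)\big].
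\end{equation}
This threshold is sharp for the truncated system: if the inequality is reversed, (\ref{aek}) has a root with positive real part and the equilibrium is unstable for small $\delta$.

Different sets $S$ give different orbits, all at the same parameter values. For $R\ge N/3$ there are at least $\binom{N}{\lceil N/3\rceil-1}$ of them. For $N=300$ and $R=105$, every choice of between 1 and 99 solitary nodes is realized.

\section{Conclusions}

We have proved that weak multiplexing can be the source of chimera and solitary states in a FHN network, even when each layer relaxes to synchrony on its own. There is no positive lower bound on the relative inter-layer coupling or on the relative mismatch that this requires. With the first layer and the inter-layer links held fixed, the coupling strength of the second layer selects chimeras with the profile (\ref{freq}) or solitary states beyond the threshold (\ref{thr}). Strictly trapping regions, hyperbolic periodic orbits and compact subsets of their basins all persist under small perturbations. The phenomena therefore occupy open sets of parameters, and the relation between $\phi$ and $\varepsilon$ in (\ref{scal}) need not hold exactly.

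The results have limits. The bounds on $\varepsilon$ and $\mu$ are not explicit and depend on the ring. The patterns coexist, so the initial condition decides which one appears, and we have not followed a trajectory through a change of $\sigma_2$. Coupling range mismatch and the suppression of chimeras are not treated. A proof for relaxation oscillations at $a=0.5$ and $\phi=\pi/2-0.1$ remains open.

\end{document}
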